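\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Perv}{Perv}
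\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title[Prescribed vanishing cycles]{Perverse sheaves on the projective plane with prescribed vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the affine line, the vanishing cycles of a perverse sheaf are the graded components of the Stokes filtration of its Fourier transform, and they can be chosen at will. In dimension two they are strongly constrained. Let $C$ be an irreducible plane curve with nodes and cusps. We prove a sharp inequality for the cohomology of semistable bundles on the normalization of $C$. We then show that an admissible local system with finite monodromy on the conormal variety of $C$ is the system of vanishing cycles of a perverse sheaf on $\PP^2$ exactly when its bundle attains equality. As an application, $C$ is the branch curve of a smooth Weyl covering of type $A$, $D$ or $E$ exactly when a certain linear system on it has the largest possible dimension. The perverse sheaves are constructed by reduction modulo $p$.
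\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a perverse sheaf on the affine line. Its Fourier transform has a Stokes filtration at infinity, whose graded components are the spaces $\Phi_a(F)$ of vanishing cycles. D'Agnolo and Kashiwara \cite{DK} proved this topologically, in the generality of enhanced perverse sheaves. The rest of the Stokes structure consists of linear maps $\Phi_a(F)\to\Phi_b(F)$, the Stokes multipliers (see \cite{DHMS}). On the line, both the spaces and the maps may be prescribed freely.

\subsection{}
Let now the line move in the plane $X=\PP^2$, so that the singular points describe a curve $C$. We take $C$ irreducible of degree $d$, with $\delta$ nodes, $\kappa$ ordinary cusps and no other singularities. Let $\Perv_C$ be the category of perverse sheaves on $X$, with complex coefficients, whose microsupport lies in the union of the zero section and the conormal variety of $C$.

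The vanishing cycles of $F\in\Perv_C$ form a local system $\Phi(F)$ on the punctured conormal bundle of the smooth part of $C$. Its monodromy is $1$ around the nodes and $-1$ around the cusps. We call a local system \emph{admissible} if it has these two properties and if its monodromy along the fibers is scalar, as is the case when it is irreducible. The question we study is which admissible local systems are of the form $\Phi(F)$.

\subsection{}
Let $\Lambda$ be the normalization of $C$, and $\xi$ its normal line bundle in $X$. The degree $e=d^2-2\delta-3\kappa$ of $\xi$ is the sum of the degree and the class of $C$. Put $W=\cO_X(-1)\oplus\cO_X(-2)$. For a vector bundle $L$ of rank $r>0$ on $\Lambda$, define $\lambda=\lambda(L)$ by $\deg L=r(e\lambda+\kappa/2)$, and define the \emph{defect} of $L$ by
\begin{equation}\label{eq:defect}
\Delta(L)=r\Bigl(e\lambda^2+\frac{\kappa}{12}\Bigr)
-\sum_{n\le0}h^0(L\xi^n\otimes W)-\sum_{n>0}h^1(L\xi^n\otimes W).
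\end{equation}
Both sums are finite. Our first result, Theorem~\ref{thm:ineq}, is the inequality
\begin{equation}\label{eq:introineq}
\Delta(L)\ge0\quad\text{for every semistable bundle $L$ on $\Lambda$.}
\end{equation}

\subsection{}
The homogeneous sections of an admissible local system $\LL$ form a bundle on $\Lambda$, whose defect we denote by $\Delta(\LL)$. Our main result, Theorem~\ref{thm:main}, answers the question for finite monodromy, in any rank:
\begin{equation}\label{eq:intromain}
\LL\simeq\Phi(F)\text{ for some }F\in\Perv_C
\quad\Longleftrightarrow\quad\Delta(\LL)=0.
\end{equation}
Moreover, $F$ is then unique modulo constant sheaves. Thus, in contrast with dimension one, the vanishing cycles leave no freedom to the Stokes multipliers.

We do not prove \eqref{eq:intromain} for infinite monodromy. We do prove, with no finiteness assumption, that some $F\in\Perv_C$ has vanishing cycles of rank one if and only if some line bundle on $\Lambda$ has defect zero. Such sheaves, when simple and of full support, are irreducible representations of $\pi_1(X\setminus C)$ by pseudo-reflections. The criterion involves neither a presentation of this group nor the rank of the representation.

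\subsection{}
By a \emph{Weyl covering} we mean a Galois covering $S\to X$, with $S$ smooth and connected, whose group is an irreducible Weyl group of type $A$, $D$ or $E$, and whose generic inertia groups are generated by reflections. The Galois closure of a generic multiple plane is a Weyl covering of type $A$. Theorem~\ref{thm:weyl} states that every line bundle $N$ with $N^2\simeq\omega_\Lambda(3)$ satisfies
\begin{equation}\label{eq:introweyl}
h^0\bigl(N(-2)\bigr)\le\frac{d(d-2)}8-\frac\delta4-\frac\kappa3,
\end{equation}
and that $C$ is the branch curve of a Weyl covering if and only if equality holds for some $N$. For a sextic with six cusps and no nodes, this is Zariski's condition that the cusps lie on a conic. The theorem does not say which of the types $A$, $D$, $E$ occurs.

\subsection{}
The proofs compare two counts of sections. If $F$ exists, a residue formula counts the global sections of $\M\otimes W$, where $\M$ is the $\D$-module of $F$. Their principal symbols are sections on $\Lambda$, and this gives $\Delta\le0$.

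In characteristic $p$, every bundle $L$ gives rise to a $\D$-module, whose symbol $\varphi(L)$ is a twist of the Frobenius pull-back of $L$. Since $\Fr_*W\simeq W^{\oplus p^2}$, the sections of this module can also be counted. The symbols which do not come from sections form a space of dimension
\[
p^2\Delta(L)-\Delta(\varphi(L)).
\]
Letting $p$ grow gives \eqref{eq:introineq}. If $\Delta(L)=0$ this dimension stays bounded, and the modules have a limit in characteristic zero.

\subsection{}
We now compare with earlier work. Gelfand, MacPherson and Vilonen \cite{GMV} showed that categories such as $\Perv_C$ are module categories over finitely presented algebras. Kashiwara and Vilonen \cite{KV} proved that regular holonomic microdifferential systems extend across codimension three, whereas codimension two imposes conditions. Our problem is of the latter kind, since contracting the zero section of $T^*X$ turns the conormal variety into a surface with one singular point. We know of no earlier cohomological criterion for it.

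Branch curves were characterized through linear systems by Zariski \cite{Zar} for cubic surfaces, and by Segre \cite{Seg} for smooth surfaces in $\PP^3$. The extension in \cite{FLLT} to other surfaces takes the image of the double curve as a second datum. The use of a square root of $\omega_\Lambda(3)$ goes back to Catanese \cite{Cat}.

The idea of quantizing a Lagrangian variety through characteristic $p$ comes from Kontsevich \cite{Kon} and Dodd \cite{Dod}, and our tools come from \cite{BMR,BB,OV,LSZ}. Langer \cite{Lan} obtained Bogomolov's inequality from the growth of a discriminant by the factor $p^2$. Lemma~\ref{lem:integral} was suggested by wall-crossing arguments in \cite{CV,KoS}.

\subsection{}
Section~\ref{se:review} relates vanishing cycles to symbols of $\D$-modules. Sections~\ref{se:zero} and~\ref{se:p} count sections in characteristic zero and in characteristic $p$. Section~\ref{se:main} proves \eqref{eq:introineq} and \eqref{eq:intromain}, and Section~\ref{se:weyl} treats Weyl coverings. The residue formula is in the Appendix.

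\section{Vanishing cycles and symbols}\label{se:review}

The base field is $\C$, except in Section~\ref{se:p}, and $\D$-modules are algebraic. General references are \cite{KS} for sheaves and \cite{KK,Kas86} for microdifferential systems.

\subsection{The conormal variety}
Let $\nu\colon\Lambda\to X$ be the normalization of $C$, let $g$ be its genus, and let $R\subset\Lambda$ be the reduced divisor lying over the cusps. The line bundle $\xi=\nu^*T_X/T_\Lambda(R)$ satisfies
\[
\xi(R)\simeq\omega_\Lambda(3),\qquad e+\kappa=2g-2+3d.
\]
Put $\Sigma=\operatorname{Spec}_\Lambda\bigoplus_{n\ge0}\xi^n$, and let $\dot\Sigma$ be the complement of its zero section. The natural map $\Sigma\to T^*X$ is finite, with image the conormal variety of $C$. It embeds $\Lambda$ as a smooth Legendrian curve in the projective cotangent bundle $Y=P^*X$. The moment map embeds $Y$ in $\PP(\mathfrak{sl}_3^*)$, and $\xi=\cO_Y(1)|_\Lambda$.

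For $L$ of rank $r$ on $\Lambda$ and $\lambda=\lambda(L)$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\chi(L\otimes W)=re(2\lambda-1).
\end{equation}
Since $\lambda(L\xi)=\lambda+1$, it follows that $\Delta(L\xi)=\Delta(L)$. Hence, for $m\gg0$,
\begin{equation}\label{eq:sum}
\sum_{n\le m}h^0(L\xi^n\otimes W)=r\Bigl(e(\lambda+m)^2+\frac\kappa{12}\Bigr)-\Delta(L).
\end{equation}
We write $H(L)=\bigoplus_{n\in\Z}H^0(\Lambda,L\xi^n\otimes W)$.

\subsection{Admissible local systems}\label{sse:adm}
Let $C^\circ$ be the smooth part of $C$ and $\Sigma^\circ=\dot\Sigma|_{C^\circ}$. For $F\in\Perv_C$, the microlocalization $\mu_{C^\circ}(F)$ is, up to shift, a local system $\Phi(F)$ on $\Sigma^\circ$.

Let $\Theta\subset T_X$ be the sheaf of vector fields tangent to $C$. Over $C^\circ$ it acts on $\xi$, and induces all the $\C^\times$-invariant vector fields on $\Sigma^\circ$. If $C^\circ=\{y=0\}$ locally, then $-y\partial_y$ induces the Euler field. Thus a $\Theta$-action on a bundle $L$ over $C^\circ$ defines an integrable connection on its pull-back $\bigoplus_{n\in\Z}L\xi^n$ to $\Sigma^\circ$.

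\begin{definition}
A local system $\LL\ne0$ on $\Sigma^\circ$ is \emph{admissible} if its monodromy is $1$ around the fibers of $\dot\Sigma$ over the nodes, $-1$ around the fibers over the cusps, and scalar along the $\C^\times$-orbits.
\end{definition}

For such an $\LL$, extend $\cO\otimes\LL$ to $\dot\Sigma$ as a regular connection with residue $-1/2$ over $R$ and no other pole. The eigenvalues of the Euler field form a class $\lambda+\Z$. The $\lambda$-eigensheaf is a bundle $L$ on $\Lambda$, which we call a \emph{symbol of $\LL$}. The other eigensheaves are the $L\xi^n$, so $\Delta(\LL):=\Delta(L)$ is well defined. The residue theorem gives $\lambda(L)=\lambda$. If $\LL$ has finite monodromy, then $\PP(L)$ is flat with finite monodromy, and therefore $L$ is semistable.

\subsection{Symbols of $\D$-modules}
We say that a good filtration $(\M_m)$ of a coherent $\D_X$-module $\M$ has \emph{symbol} $L$ if the sheaf on $Y$ defined by $\gr\M$ is a vector bundle $L$ on $\Lambda$. For $m\gg0$ one then has $\gr_m\M\simeq\nu_*(L\xi^m)$, and $\M_m$ is stable under $\Theta$.

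We use two known results. First, a holonomic module is regular if and only if it has a good filtration whose graded module is killed by the reduced ideal of its characteristic variety \cite[\S5.1]{KK}. Second, for a regular module, microlocalization along $C^\circ$ is computed by the Kashiwara--Malgrange filtration \cite{Kas83}. That is, $\Phi(\DR\M)$ is the local system defined as in \S\ref{sse:adm} by a graded piece of large degree of this filtration.

\begin{lemma}\label{lem:symbol}
\begin{itemize}
\item[(i)] Let $\M$ have a good filtration with symbol $L$. Then $\M$ is regular holonomic and $\DR\M\in\Perv_C$. If $y\partial_y$ acts on $L|_{C^\circ}$ by a scalar, as it always does in rank one, then $\Phi(\DR\M)$ is the local system defined by $L|_{C^\circ}$.
\item[(ii)] Let $\M$ be regular holonomic, with $F=\DR\M\in\Perv_C$. Assume that $\Phi(F)\ne0$ has scalar monodromy along the orbits. Then $\Phi(F)$ is admissible, and each of its symbols is, with its $\Theta$-action, the symbol of a good filtration of $\M$.
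\end{itemize}
\end{lemma}

\begin{proof}
(i) Replace $\M_m$ by $0$ for $m<m_0$, with $m_0$ large. Then $\gr\M$ is killed by the functions of positive degree which vanish on $\Sigma$, so $\M$ is regular. By the uniqueness of the Kashiwara--Malgrange filtration, it coincides with $(\M_m)$ in large degrees when $y\partial_y$ is scalar.

\smallskip\noindent(ii) Choose a good filtration $(G_m)$ with reduced annihilator. An operator of positive order whose symbol vanishes on $\Sigma$ acts on $\gr^G\M$ as a derivation over the Hamiltonian field of that symbol. These fields span the tangent spaces of $\dot\Sigma$, so $\gr^G\M$ is locally free on $\dot\Sigma$. In particular, for $m\gg0$, the sheaf $\M/G_m$ has no sections supported at points.

Let $\M_m$ consist of the sections which, away from the singular points of $C$, lie in the $m$-th step of the Kashiwara--Malgrange filtration. We index it so that $y\partial_y$ acts on $\gr_m\M$ by $-\lambda_m$ for $m\gg0$, where $\lambda_m=\lambda+m$. There is a $j$ such that $G_{m-j}\subset\M_m\subset G_{m+j}$ for $m\gg0$. This holds away from the singular points because both filtrations are good $V$-filtrations in large degrees, and then everywhere by the previous paragraph. So $(\M_m)$, truncated below, is a good filtration. Its graded pieces of large degree have no sections supported at points, hence it has a symbol $L$. It remains to find the poles of the connection on $\bigoplus L\xi^n$. Let $u\in\gr_m\M$, and let $\eta$ be the symbol of $\partial_y$.

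At a node $xy=0$, on the branch $y=0$, the symbol of $P=\partial_x\partial_y$ vanishes on $\Sigma$. Thus $\eta\cdot(x\partial_xu)=xPu\in x\gr_{m+1}\M$, and there is no pole.

At a cusp $(x,y)=(t^2,t^3)$, the symbol of $\partial_x$ is $-\frac32t\eta$, and that of $P=4\partial_x^2-9x\partial_y^2$ vanishes on $\Sigma$. The sheaf $\Theta$ is generated by $v_0=2x\partial_x+3y\partial_y$ and $v_1=2y\partial_x+3x^2\partial_y$, and
\[
yv_0-xv_1=3(y^2-x^3)\partial_y,\qquad xP=2\partial_x(v_0+1)-3\partial_yv_1.
\]
Applying these identities to $u$ gives
\begin{equation}\label{eq:cusp}
v_1u=t(v_0+6\lambda_m)u,\qquad tPu=-6\eta\bigl(v_0+3\lambda_m+\tfrac12\bigr)u.
\end{equation}
On $\Sigma$, the field $v_0$ induces $t\partial_t-3\eta\partial_\eta$. So $t\partial_t$ acts on $u$ as $v_0+3\lambda_m$, which is $-1/2$ modulo $t$.
\end{proof}

\section{Sections in characteristic zero}\label{se:zero}

In this section $\M$ is filtered as in Lemma~\ref{lem:symbol}(ii), with symbol $L$ of rank $r$.

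\begin{proposition}\label{pro:index}
For $m\gg0$, one has $\chi(\M_m\otimes W)=r(e\lambda_m^2+\kappa/12)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:residue} to $\M_m$, with the notations of the Appendix. Let $x$ be a zero of $v$. For any $\D_X$-module $\cB$ one has $v\cB\subset\mathfrak m_x\cB$. Using a free resolution over $\D_X$, we see that $v$ acts by zero on $\Tor_i(\M,\C_x)=\varinjlim_k\Tor_i(\M_k,\C_x)$. Hence, up to a constant,
\[
\ch_x(\M_m)=-\sum_{k>m}\ch_x(\gr_k\M),
\]
provided that each eigenvalue occurs in finitely many terms. In particular, the zeros outside $C$ contribute nothing.

Let $z\in\nu^{-1}(x)$. By the proof of Lemma~\ref{lem:symbol}, the field $v$ acts on the fiber $(L\xi^k)_z$ by a scalar $w_k$. It equals $-\lambda_kb$ on a smooth branch, and $-\lambda_kb-c/2$ at a cusp, by \eqref{eq:cusp}. Since $b\ne0$, the proviso holds. Since $q^{w_k}(1-q^b)=q^{w_k}-q^{w_{k-1}}$, formula \eqref{eq:chB} makes the sum telescope. Up to a constant, we get
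\[
\ch_x(\M_m)=r\sum_{z}q^{w_m}\frac{1-q^a}{1-q^c}.
\]
A smooth branch has $a=c$, and contributes $r\lambda_m^2b/c$ to $\chi(\M_m\otimes W)$. A cusp contributes
\[
r\,\frac{(3\lambda_m+\frac12)^2+(3\lambda_m-\frac12)^2}{6}=r\Bigl(\lambda_m^2\frac bc+\frac1{12}\Bigr).
\]
Finally, $\sum_zb/c=e$ by \eqref{eq:degB} applied to $\xi$.
\end{proof}

Let $\widehat\M$ be the formal microlocalization of $\M$ on $Y$. It has a separated filtration with $\gr_n\widehat\M=L\xi^n$ for all $n\in\Z$. The kernel of the map from $\M$ to $\widehat\M$ is $\cO$-coherent, hence a sum of copies of $\cO_X$. As $W$ has no sections, $\Gamma(X,\M\otimes W)$ embeds in $\Gamma(Y,\widehat\M\otimes W)$. We call the induced filtration the \emph{order}. Its graded space is a subspace of $H(L)$.

\begin{proposition}\label{pro:zero}
The codimension of $\gr\Gamma(X,\M\otimes W)$ in $H(L)$ is $-\Delta(L)$. In particular, $\Delta(L)\le0$.
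\end{proposition}

\begin{proof}
For every quasi-coherent $\D_X$-module $\cB$ one has
\begin{equation}\label{eq:BB}
H^i(X,\cB\otimes W)=0\quad\text{for }i>0.
\end{equation}
Indeed, $\bigoplus_jH^i(X,\cB(j))$ is a module over the Weyl algebra of $\C^3$ supported at the origin, so the Euler operator has eigenvalues $j\le-3$ on it. Since $\gr_k\M\otimes W$ has no higher cohomology for $k\gg0$, neither does $\M_m\otimes W$ for $m\gg0$. For such $m$, its sections are those of $\M\otimes W$ of order at most $m$. Now compare Proposition~\ref{pro:index} with \eqref{eq:sum}.
\end{proof}

\section{Sections in positive characteristic}\label{se:p}

Here the base field $k$ is algebraically closed of characteristic $p\ge5$, and we assume that $\nu\colon\Lambda\to X$ lifts to $W_2(k)$. We write $\cO_{X'}\subset\cO_X$ for the subsheaf of $p$-th powers, and use primes in the same way for other varieties and for bundles. Thus $\Fr^*L=\cO_\Lambda\otimes_{\cO_{\Lambda'}}L'$. For a bundle $L$ on $\Lambda$, put
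\[
\varphi(L)=(\Fr^*L)\bigl(-\tfrac{p-1}2R\bigr),\qquad\text{so that}\quad\lambda(\varphi(L))=p\lambda(L).
\]
Over $C^\circ$, we let $\Theta$ act on $\varphi(L)$ through the canonical connection. The sheaf $\D_X$ of crystalline differential operators is an Azumaya algebra of rank $p^4$ over its center $\cO_{T^*X'}$, see \cite{BMR}.

\begin{proposition}\label{pro:p}
Assume that $H^1(\Lambda,\cE nd(L\otimes W)\otimes\xi^n)=0$ for $n\ge p$. Then there is a $\D_X$-module $\M^\times$, with an exhaustive and separated filtration indexed by $\Z$, such that:
\begin{itemize}
\item[(i)] $\gr_m\M^\times\simeq\nu_*(\varphi(L)\xi^m)$ for all $m$, compatibly with the action of symbols and, over $C^\circ$, with that of $\Theta$;
\item[(ii)] $\gr\Gamma(X,\M^\times\otimes W)$ has codimension $p^2\Delta(L)-\Delta(\varphi(L))$ in $H(\varphi(L))$.
\end{itemize}
\end{proposition}

The proof takes up the rest of this section. We view modules on $\Sigma'$ as sheaves on $\Lambda$, and omit $\nu_*$.

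\subsection{A splitting module}
This construction follows \cite{BB}. Put
\[
\cA=\D_X\otimes_{\cO_{T^*X'}}\cO_{\Sigma'},\qquad
\cR=\cO_X\otimes_{\cO_{X'}}\cO_{\Lambda'}\subset\cA,
\]
and let $J\subset\cO_{\Sigma'}$ be the ideal of the zero section. For an $\cA$-module $\cB$, the sheaf $\cO_\Lambda\otimes_\cR\cB$ is a quotient of $\nu^*\cB$ and inherits its connection. The $p$-curvature of this connection is the action of $d\nu'(T_{\Lambda'})\subset\nu'^*T_{X'}$, whose image in $\cO_{\Sigma'}$ is zero. By Cartier descent \cite[Theorem~5.1]{Kat}, the sheaf of horizontal sections
\[
\mathsf S(\cB)=(\cO_\Lambda\otimes_\cR\cB)^\nabla
\]
satisfies $\cO_\Lambda\otimes_{\cO_{\Lambda'}}\mathsf S(\cB)\simeq\cO_\Lambda\otimes_\cR\cB$. So $\mathsf S$ is right exact, and $\mathsf S(\cB)=\mathsf S(\cA)\otimes_\cA\cB$. Since $\cA$ is locally free of rank $p^2$ over $\cR\otimes_{\cO_{\Lambda'}}\cO_{\Sigma'}$, the right $\cA$-module $\mathsf S(\cA)$ is locally free of rank $p^2$ over $\cO_{\Sigma'}$. Hence it splits $\cA$, and $\mathsf S$ is an equivalence from $\cA$-modules to $\cO_{\Sigma'}$-modules.

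Let $\cP$ be the $\cA$-module with $\mathsf S(\cP)=\cO_{\Sigma'}$. It is a vector bundle of rank $p^2$ on $\Sigma'$. Since $\mathsf S(\cR)=\cO_{\Lambda'}$, we have
\begin{equation}\label{eq:PJ}
\cP/J\cP\simeq\cR.
\end{equation}

\subsection{Near the zero section}

\begin{lemma}\label{lem:formal}
Modulo $J^p$, the bundle $\cP\otimes_{\cO_X}W$ on $\Sigma'$ is isomorphic to the pull-back of $(W')^{\oplus p^2}$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of the zero section in $T^*X'$. We use the inverse Cartier transform $\cQ$ of $\cO_{T^*X'}/I^p$ from \cite{OV}, in the form given in \cite{LSZ}. Cover $X$ by affine charts, and let $\sigma_\alpha$ be the lifts of Frobenius modulo $p^2$ which raise the coordinates to the $p$-th power. They define
\[
\zeta_\alpha=d\sigma_\alpha/p\in\Omega^1_X\otimes T_{X'},\qquad
h_{\alpha\beta}=(\sigma_\alpha-\sigma_\beta)/p\in\cO_X\otimes T_{X'},
\]
with $dh_{\alpha\beta}=\zeta_\alpha-\zeta_\beta$. Then $\cQ$ is the line bundle over $\cO_X\otimes_{\cO_{X'}}\cO_{T^*X'}/I^p$ with local bases $b_\alpha$ satisfying $b_\beta=\exp(h_{\alpha\beta})b_\alpha$ and $\nabla b_\alpha=-\zeta_\alpha b_\alpha$. If $\tau$ is a fiber coordinate on $T^*X'$, then $(\partial_x-x^{p-1}\tau)^p\equiv\tau$ modulo $I^p$. So the center of $\D_X$ acts on $\cQ$ in the tautological way.

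Choose lifts $\sigma^\Lambda_\alpha$ of the Frobenius of $\Lambda$ over the same charts, and put
\[
u_\alpha=(\sigma_\alpha\circ\nu-\nu'\circ\sigma^\Lambda_\alpha)/p\in\cO_\Lambda\otimes T_{X'}.
\]
Modulo $d\nu'(T_{\Lambda'})$, one has $du_\alpha\equiv\nu^*\zeta_\alpha$ and $u_\alpha-u_\beta\equiv\nu^*h_{\alpha\beta}$. Hence the sections $\exp(u_\alpha)b_\alpha$ glue to a horizontal basis of $\cO_\Lambda\otimes_\cR(\cQ\otimes\cO_{\Sigma'})$. Thus $\mathsf S(\cQ\otimes\cO_{\Sigma'})\simeq\cO_{\Sigma'}/J^p$, that is, $\cQ\otimes\cO_{\Sigma'}\simeq\cP/J^p\cP$.

It remains to show that $\cQ\otimes W$ is pulled back from $X'$. Modulo $I$ it is $\Fr_*W$. Sorting monomials by their exponents modulo $p$ gives
\begin{align*}
\Fr_*\cO(-1)&\simeq\cO(-1)^{\oplus p(p+1)/2}\oplus\cO(-2)^{\oplus p(p-1)/2},\\
\Fr_*\cO(-2)&\simeq\cO(-1)^{\oplus p(p-1)/2}\oplus\cO(-2)^{\oplus p(p+1)/2}.
\end{align*}
So $\Fr_*W\simeq(W')^{\oplus p^2}$. This isomorphism lifts modulo successive powers of $I$, because the Euler sequence gives $H^1(X,\Sym^nT_X(j))=0$ for $n\ge1$ and $|j|\le1$.
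\end{proof}

\subsection{The filtration}
On $\Lambda\setminus R$ the map $\nu$ is an immersion, and the $\D$-module direct image of $\cO_\Lambda$ is an $\cA$-module. In \'etale coordinates where the branch is $\{y=0\}$, it is $\bigoplus_{j\ge0}\cO_\Lambda\partial_y^j$. It has rank $p^2$ over $\cO_{\Sigma'}=\cO_{\Lambda'}[\partial_y^p]$, so it differs from $\cP$ by a line bundle on $\Sigma'$. It is therefore isomorphic to $\cP$ locally on $\Lambda\setminus R$, uniquely up to $\cO_{\Lambda'}^\times$. Transporting the order filtration $\bigoplus_{j<m}\cO_\Lambda\partial_y^j$ gives a filtration $(\cP_m)$ of $\cP$ over $\Lambda\setminus R$. We extend it to $\Lambda$ by imposing no condition at $R$.

Off $R$, the map \eqref{eq:PJ} identifies $\cP_1$ with $y^{p-1}\cR\simeq\xi^{1-p}$. Hence $\gr_m\cP\simeq\xi^{m-p}$ off $R$ for $m\ge1$, compatibly with symbols and with $\Theta$. On all of $\Lambda$, we may regard $\gr_m\cP$ as a sheaf of rational sections of $\xi^{m-p}$.

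Let $\overline\Sigma{}'$ be the $\PP^1$-bundle obtained by adding to $\Sigma'$ a section at infinity. For fixed $m$, the sequence $(\cP_{m+np})_n$ extends $\cP$ to a vector bundle on $\overline\Sigma{}'$ minus the points at infinity over $R$. This extends to a vector bundle on $\overline\Sigma{}'$, whose twists by the section at infinity have direct images $\cP_{m+np}$ on $\Lambda'$. So each $\cP_m$ is coherent over $\cO_{\Lambda'}$, and $\gr\cP$ is finitely generated over $\cO_{\Sigma'}$.

\begin{lemma}\label{lem:cuspp}
Put $\xi_m=\xi^{m-p}(-\frac{p-1}2R)$. For $m\gg0$ one has $\gr_m\cP=\xi_m$. Moreover, at each point of $R$,
\[
\sum_{i=1}^m\,[\gr_i\cP:\xi_i]=-\frac{p^2-1}{24},
\]
where $[A:B]=\dim A/(A\cap B)-\dim B/(A\cap B)$.
\end{lemma}

\begin{proof}
The constructions commute with completion at a point of $R$, so we may compute with $\nu(t)=(t^2,t^3)$. Let $\eta$ be the symbol of $\partial_y$, and $\tau=\partial_y^p$, so that $\cO_{\Sigma'}=k[t^p,\tau]$. The map $\eta\colon\gr_m\cP\to\gr_{m+1}\cP$ is injective. For $m\gg0$ it is bijective, since $\eta^p=\tau$ is. Then $\gr_m\cP$ is stable under $t$, which is a multiple of the ratio of the symbols of $\partial_x$ and $\partial_y$. So there is an integer $j$ such that $\gr_m\cP=t^j\xi^{m-p}$ for all $m\gg0$.

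Everything is graded by giving $t,x,y$ the weights $1,2,3$. Let $P_m(q)$ be the Hilbert series of $\cP_m$, and put
\[
Q=\frac{1-q^{3p}}{(1-q)(1-q^3)}.
\]
The Hilbert series of $\cR$ is
\[
\frac{(1-q^{2p})(1-q^{3p})}{(1-q^2)(1-q^3)(1-q^p)}=\frac{1+q^p}{1+q}\,Q.
\]
One has $\cP_m\cap\tau\cP=\tau\cP_{m-p}$, since this holds off $R$. So \eqref{eq:PJ} gives $\cP_m/\tau\cP_{m-p}\simeq\cR$ for $m\gg0$. As $\eta$ has weight $-3$, we obtain
\[
P_m-q^{-3p}P_{m-p}=\frac{1+q^p}{1+q}\,Q,\qquad
P_m-P_{m-p}=q^{j+3(p-m)}Q.
\]
Solving for $P_m$ gives
\[
P_m-\sum_{i=1}^m\frac{q^{j+3(p-i)}}{1-q}
=\frac{q^{3p}}{(1-q)(1-q^3)}\Bigl(q^j-\frac{1+q^p}{1+q}\Bigr).
\]
The left side is a Laurent polynomial, whose value at $q=1$ is $\sum_i[\gr_i\cP:t^j\xi^{i-p}]$. For $q=\exp(s)$, one has
\[
\frac{1+q^p}{1+q}=q^{(p-1)/2}\Bigl(1+\frac{p^2-1}8s^2+O(s^4)\Bigr).
\]
The absence of a pole at $q=1$ forces $j=(p-1)/2$, and the value is then $-(p^2-1)/24$.
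\end{proof}

\subsection{Counting sections}

\begin{proof}[Proof of Proposition~\ref{pro:p}]
Put $\M=\cP\otimes_{\cO_{\Lambda'}}(L\xi)'$, with the filtration coming from $\cP$. By Lemma~\ref{lem:cuspp}, $\gr_m\M=\varphi(L)\xi^m$ for $m\gg0$. Let $\M^\times$ be the restriction of $\M$ to $\dot\Sigma'$. Locally it is $\M[\tau^{-1}]$, for a generator $\tau$ of $\xi'$, and we filter it by $\M^\times_m=\bigcup_n\tau^{-n}\M_{m+np}$. This gives (i).

Write $\lambda=\lambda(L)$, and let $r$ be the rank of $L$. By \eqref{eq:RR} and Lemma~\ref{lem:cuspp}, for $m\gg0$,
\[
\chi(\M_m\otimes W)=re\bigl((p\lambda+m)^2-p^2\lambda^2\bigr)-r\kappa\,\frac{p^2-1}{12}.
\]
For such $m$, we also have $\M^\times_m/\M_m=\M^\times/\M$ and $H^1(\M_m\otimes W)=H^1(\M\otimes W)$. Hence
\[
h^0(\M_m^\times\otimes W)=\chi(\M_m\otimes W)+h^1(\M\otimes W)+\dim\ker\partial,
\]
where $\partial\colon H^0((\M^\times/\M)\otimes W)\to H^1(\M\otimes W)$ is the connecting map.

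Since $\xi$ is ample, $H^1(J^n\M\otimes W)=0$ for $n\gg0$. So the last two terms depend only on the $J$-adic completion of $\M\otimes W$. By Lemma~\ref{lem:formal}, this bundle agrees modulo $J^p$ with the pull-back of $((L\xi\otimes W)')^{\oplus p^2}$. By the hypothesis on $L$, the isomorphism lifts to the completion. Therefore
\[
h^1(\M\otimes W)=p^2\sum_{n>0}h^1(L\xi^n\otimes W),\qquad
\dim\ker\partial=p^2\sum_{n\le0}h^0(L\xi^n\otimes W).
\]
Adding up,
\[
h^0(\M_m^\times\otimes W)=r\Bigl(e(p\lambda+m)^2+\frac\kappa{12}\Bigr)-p^2\Delta(L).
\]
Subtracting this from \eqref{eq:sum} for $\varphi(L)$ gives (ii).
\end{proof}

\section{The existence theorem}\label{se:main}

\subsection{The inequality}

\begin{theorem}\label{thm:ineq}
Every semistable vector bundle $L$ on $\Lambda$ satisfies $\Delta(L)\ge0$.
\end{theorem}

\begin{proof}
Spread out $C$, $\nu$ and $L$ over a smooth finitely generated $\Z$-algebra $A\subset\C$. By smoothness, every homomorphism $s\colon A\to\overline{\mathbb F}_p$ lifts to $W_2(\overline{\mathbb F}_p)$. After localizing $A$, we may assume for all $s$ that $p\ge5$, that $C_s$ has the same singularities as $C$, and that $L_s$ is semistable, has defect $\Delta(L)$, and satisfies the hypothesis of Proposition~\ref{pro:p}. Then
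\[
p^2\Delta(L)\ge\Delta(\varphi(L_s)).
\]
The Harder--Narasimhan slopes of $\Fr^*L_s$ differ by at most $(r-1)\max(2g-2,0)$, where $r$ is the rank \cite[Theorem~3.1]{Sun}. After a twist by a power of $\xi$, the slopes of $\varphi(L_s)$ thus lie in an interval independent of $s$. So the two sums in \eqref{eq:defect} are bounded, and $\Delta(\varphi(L_s))$ is bounded below. Now let $p\to\infty$.
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Let $\LL$ be an admissible local system with finite monodromy. There exists $F\in\Perv_C$ with $\Phi(F)\simeq\LL$ if and only if $\Delta(\LL)=0$. Any two such $F$ are isomorphic in the quotient of $\Perv_C$ by the constant perverse sheaves.
\item[(ii)] There exists $F\in\Perv_C$ with $\Phi(F)$ of rank one if and only if $\Delta(L)=0$ for some line bundle $L$ on $\Lambda$.
\end{itemize}
\end{theorem}

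\begin{proof}
In both cases, necessity follows from Proposition~\ref{pro:zero} and Theorem~\ref{thm:ineq}. For sufficiency, let $L$ be a symbol of $\LL$ in case (i), and the given line bundle in case (ii). Spread out over $A$ as above.

\smallskip\noindent(a) In case (i), we first compute $\varphi(L_s)$. Let $G$ be the monodromy group of $\LL$, acting on the stalk $V$, and let $Z\to\dot\Sigma$ be the corresponding ramified covering. A finite cover of $\C^\times$ acts on $Z$. The sections of $L\xi^n$ are the $G$-equivariant $V$-valued functions on $Z$ which are homogeneous of degree $\lambda+n$ and have at most simple poles over $R$. The representation $V$ is defined over the field of $|G|$-th roots of unity. We include all these data in the spreading out.

If $p\equiv1\pmod{|G|}$, the reduction of $V$ is defined over $\mathbb F_p$. Raising coordinates to the $p$-th power then sends a local basis of $L_s$ to a horizontal basis of the equivariant functions of degree $p\lambda$ with poles of order at most $p$. Since $Z$ has ramification index two over $R$, we get a $\Theta$-linear isomorphism
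\[
\varphi(L_s)\simeq L_s\,\xi^{(p-1)\lambda}.
\]

\smallskip\noindent(b) Choose a sequence $s_i\colon A\to\overline{\mathbb F}_{p_i}$ such that each nonzero element of $A$ is killed by only finitely many $s_i$. In case (i), take $p_i\equiv1\pmod{|G|}$. Apply Proposition~\ref{pro:p} to $L_{s_i}$, and shift the filtration. We get modules $\M_i^\times$ with $\gr_m\M_i^\times=\nu_*(L_i\xi^m)$. Here $L_i=L_{s_i}$ in case (i), and $L_i$ is a line bundle of degree in $[0,e)$ in case (ii). The codimension in Proposition~\ref{pro:p}(ii) is $-\Delta(L_i)$, which is bounded independently of $i$.

Fix a non-principal ultrafilter on the indices. The ultraproduct of the fields $\overline{\mathbb F}_{p_i}$ is algebraically closed, contains $A$, and has the cardinality of the continuum. We identify it with $\C$ over $A$. The $L_i$ vary in a bounded family, so they define a bundle $L_\infty$ on $\Lambda$, and the cohomology of each twist of $L_\infty$ is the ultraproduct of the corresponding cohomology of the $L_i$. In case (i), $L_\infty=L$.

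The space $E_i=\Gamma(X,\M_i^\times(-1))$ is a filtered $\mathfrak{sl}_3$-module. Let $E$ be the union, over $m$, of the ultraproducts of the $m$-th steps of the $E_i$. It is a filtered module over $U=U(\mathfrak{sl}_3(\C))$, its filtration is bounded below, and
\begin{equation}\label{eq:grE}
\gr E\subset\bigoplus_nH^0(\Lambda,L_\infty\xi^n(-1))
\end{equation}
is a $\Sym\mathfrak{sl}_3$-submodule of finite codimension. In particular, it is finitely generated.

\smallskip\noindent(c) Let $\D_{-1}$ be the sheaf of differential operators on $\cO_X(-1)$. Define a coherent $\D_X$-module $\M$ by
\[
\M(-1)=\D_{-1}\otimes_UE,
\]
with the tensor product filtration. Then $\gr\M(-1)$ is a quotient of $\cO_{T^*X}\otimes_{\Sym\mathfrak{sl}_3}\gr E$. Since $Y\to\PP(\mathfrak{sl}_3^*)$ is a closed embedding, \eqref{eq:grE} gives surjections $\nu_*(L_\infty\xi^m)\to\gr_m\M$ for $m\gg0$.

Let $\Omega\subset X$ be a standard affine chart. The evaluation maps $\D_{-1}\otimes E_i\to\M^\times_i(-1)$ induce a filtered $\D_X(\Omega)$-linear map from $\M(\Omega)$ to the ultraproduct of the $\M_i^\times(\Omega)$. The composite
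\[
\Gamma(\Omega,\nu_*L_\infty\xi^m)\to\gr_m\M(\Omega)\to
\text{ultraproduct of the }\Gamma(\Omega,\nu_*L_i\xi^m)
\]
is the natural injection. So the first arrow is bijective, and $\M$ has symbol $L_\infty$. In case (i), the second arrow and the composite are $\Theta$-linear over $C^\circ$, hence so is the first. By Lemma~\ref{lem:symbol}(i), $F=\DR\M$ is as required in both cases.

\smallskip\noindent(d) It remains to prove uniqueness in (i). Let $\M$ be the module of any such $F$. Since $\Delta(\LL)=0$, Proposition~\ref{pro:zero} shows that $\Gamma(X,\M(-1))=\Gamma(Y,\widehat\M(-1))$. A regular holonomic microdifferential system with smooth support is determined by its twisted local system \cite[\S10]{Kas86}. So this $\Gamma(X,\D_{-1})$-module depends only on $\LL$.

By \eqref{eq:BB}, the kernel and the cokernel of the map from its localization to $\M(-1)$ have no global sections. Finally, a coherent $\D_X$-module $\cB$ with $\Gamma(X,\cB(-1))=0$ is $\cO$-coherent. Indeed, for a good filtration and $m\gg0$, the sheaf $\gr_m\cB(-1)$ is globally generated, and its sections lift to $\cB(-1)$ by \eqref{eq:BB}.
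\end{proof}

\begin{remark}
Equality occurs in Theorem~\ref{thm:ineq}. If $C=\{f=0\}$ is smooth and $0\le j\le d$, then $\Delta(\cO(j))=j^2-\binom{j+1}2-\binom j2=0$, corresponding to the function $f^{-j/d}$. If $C$ is the dual of a smooth cubic, then $g=1$, $d=6$ and $e=\kappa=9$. Every line bundle of degree $9$ has $\lambda=1/2$ and defect $\frac94+\frac34-3=0$.
\end{remark}

\section{Weyl coverings of the plane}\label{se:weyl}

\begin{theorem}\label{thm:weyl}
Every line bundle $N$ on $\Lambda$ with $N^2\simeq\omega_\Lambda(3)$ satisfies \eqref{eq:introweyl}. The curve $C$ is the branch curve of a Weyl covering if and only if equality holds for some $N$.
\end{theorem}

\subsection{Reflection systems}
Let $V$ be a local system on $X\setminus C$ on which the meridians act as reflections of order two. The local fundamental group at a singular point of $C$ is generated by two meridians. We call $V$ a \emph{reflection system} if it is irreducible and if, at each singular point, these two reflections are distinct.

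The second condition is equivalent to $\IC(V)\in\Perv_C$. Indeed, the local monodromy group is a quotient of $(\Z/2)^2$ at a node and of $\mathfrak S_3$ at a cusp. If the reflections coincide, $V$ has a local summand of rank one on which both act by $-1$. The intersection complex of this summand has stalk zero, and Euler characteristic $\pm1$ on a nearby general disc, so its microsupport contains the whole cotangent space. If they are distinct, $V$ is locally the sum of a trivial system and the reflection representation of $A_1\times A_1$ or $A_2$. In the first case, each summand has smooth singular locus. In the second, $\IC(V)$ is locally a constant sheaf plus a summand of the direct image of the constant sheaf by the map $(x,z)\mapsto(x,z^3+xz)$. Both have the required microsupport.

For a reflection system, $\Phi(\IC(V))$ has rank one. Inversion identifies the punctured conormal and normal bundles of $C^\circ$, and identifies $\Phi(\IC(V))$ with the system of $(-1)$-eigenlines of the meridians (compare \cite[Appendix~A]{DK}). We say that $V$ is \emph{real} if this system has monodromy in $\{\pm1\}$.

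\begin{lemma}\label{lem:integral}
A real reflection system preserves a lattice with a nondegenerate integral symmetric form, and the meridians act as reflections in lattice vectors of square $2$.
\end{lemma}

\begin{proof}
Since $V$ is real, we can choose along $C^\circ$ a flat vector $\pm a$ in the $(-1)$-eigenline. The meridian is then $1-a\otimes a^\vee$, with $a^\vee(a)=2$.

Choose coordinates $[x:t]$, with $x\in\C^2$, such that $[0:1]$ is a general point of $X$. For $x\ne0$ outside finitely many lines, the affine line $\{[x:t]\}$ meets $C$ in distinct points $t_1(x),\dots,t_d(x)$. A path from $t_i$ to $t_j$ which avoids the other points gives two numbers $a_j^\vee(a_i)$ and $a_i^\vee(a_j)$, defined up to a common sign. These are Stokes multipliers of the Fourier transform along the line, as in \cite{DHMS}. Call the path \emph{integral} if the two numbers are the same integer. Pushing the path across $t_k$ changes $a_j^\vee(a_i)$ by $-a_j^\vee(a_k)a_k^\vee(a_i)$, and changes $a_i^\vee(a_j)$ in the symmetric way. So this move does not affect integrality if the two halves of the path are integral.

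By a \emph{segment} we mean a straight path, with small detours around any $t_k$ lying on it. Let $\ell(x)\in(0,+\infty]$ be the least length of a non-integral segment. For segments of length at most $\ell(x)$, integrality does not depend on the detours. Hence, near any $x_0$, either $\ell\equiv+\infty$, or $\ell$ is the minimum of $|t_i-t_j|$ over the pairs which realize it at $x_0$. If $\ell$ is finite somewhere, it is therefore finite everywhere, and $-\log\ell$ is plurisubharmonic.

When $x$ approaches a nonzero point of an excluded line, exactly two of the $t_i$ collide. They do so at a simple tangency, a node or a cusp. The short segment between them is integral, with value $\pm2$, $0$ or $\pm1$ respectively. For the cusp, this holds because the punctured branch is connected, so that $a_i$ and $a_j$ belong to one root system of type $A_2$. Thus $-\log\ell$ stays locally bounded above, and extends plurisubharmonically to $\C^2\setminus\{0\}$. But $\ell(cx)=|c|\ell(x)$, so $-\log\ell$ tends to $-\infty$ at infinity on a general affine line. This contradicts the maximum principle. Hence all segments are integral.

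Fix $x$ such that the real parts of the $t_i$ are distinct. By induction on the number of these real parts lying between its ends, every path along which $\operatorname{Re}t$ is monotone is integral. The upward vertical half-lines from the $t_i$ define meridians which generate $\pi_1(X\setminus C)$. For these meridians, the matrix $B=(a_i^\vee(a_j))$ is therefore integral and symmetric, with diagonal $2$. By irreducibility, the $a_i$ span $V$ and the $a_i^\vee$ span its dual. So $V=\C^d/\ker B$, and the image of $\Z^d$ is the required lattice.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
(a) A square root $N$ of $\omega_\Lambda(3)=\xi(R)$ defines a double covering of $\dot\Sigma$ branched over $R$. In this way, the square roots are the symbols with $\lambda=1/2$ of the admissible systems of rank one with monodromy in $\{\pm1\}$ and monodromy $-1$ along the orbits. Serre duality gives
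\[
h^1(N\xi^n\otimes W)=h^0(N\xi^{-n}\otimes W),\qquad
h^0(N(-1))=h^0(N(-2))+d/2.
\]
Substituting $e=d^2-2\delta-3\kappa$, we find
\begin{equation}\label{eq:DeltaN}
\frac{\Delta(N)}2=\frac{d(d-2)}8-\frac\delta4-\frac\kappa3-h^0(N(-2))-\sum_{n<0}h^0(N\xi^n\otimes W).
\end{equation}
So \eqref{eq:introweyl} follows from Theorem~\ref{thm:ineq}. Equality holds there if and only if both $\Delta(N)$ and the last sum vanish.

Suppose that $N$ is the symbol of the module $\M$ of $\IC(V)$, for a reflection system $V$. Then $\Delta(N)=0$. By Proposition~\ref{pro:zero}, the last sum vanishes if and only if $\M\otimes W$ has no nonzero section of negative order. Near a point of $C^\circ=\{y=0\}$, one has $\M\simeq\cO^{\oplus k}\oplus\cO[y^{-1}]y^{1/2}$, and $y^{-1/2}$ has order zero. So a section has negative order exactly when it is holomorphic in $\sqrt y$.

\smallskip\noindent(b) Let $\rho\colon S\to X$ be a Weyl covering branched along $C$, and let $V$ be the reflection representation. If two local reflections coincided, $S$ would locally be a double covering branched along a singular curve, hence singular. So $V$ is a reflection system, and it is clearly real. A section of $\M\otimes W$ of negative order pulls back to a holomorphic section of $V\otimes\rho^*W$ on $S$, where $V$ is constant. Such a section is zero. By (a), equality holds.

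\smallskip\noindent(c) Conversely, assume equality. Theorem~\ref{thm:main} gives a perverse sheaf with symbol $N$. Its simple constituent with nonzero vanishing cycles is $\IC(V)$, for a real reflection system $V$. Let $\M$ be the corresponding module. By Lemma~\ref{lem:integral}, it suffices to show that $V$ is unitary. Its monodromy group is then finite, hence an irreducible Weyl group of type $A$, $D$ or $E$. The associated covering is smooth, since over the singular points of $C$ it is the quotient map of $\C^2$ by the Weyl group of $A_1\times A_1$ or $A_2$.

Let $G$ be the reduction modulo $3$ of the monodromy group, and $\rho\colon S\to X$ the corresponding covering. The local monodromy groups are finite, so they inject into $G$. Hence $S$ is smooth, and $V$ extends to a $G$-equivariant local system on $S$. We use the theory of harmonic bundles \cite[\S\S1 and 4]{Sim} equivariantly. The invariant harmonic metric is unique up to a scalar, so we may take it compatible with the symmetric form. Let $(\cE,\theta)$ be the Higgs bundle, and write the flat connection as $\nabla_h+\theta+\theta^*$.

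For $|c|=1$, the connection $\nabla_h+c\theta+\bar c\theta^*$ is flat and equivariant, and it preserves the symmetric form. For $c$ near $1$ it defines a reflection system $V_c$. This system is real, because the form normalizes the roots up to sign. By Lemma~\ref{lem:integral} the traces of $V_c$ are integers, so they do not depend on $c$. Thus $V_c\simeq V$, and $(\cE,c\theta)\simeq(\cE,\theta)$ for some $c$ of infinite order. By \cite[Lemma~4.1]{Sim}, $V$ underlies an equivariant complex variation of Hodge structure, with $\cE=\bigoplus_j\cE^j$ and $\theta(\cE^j)\subset\cE^{j-1}\otimes\Omega^1_S$.

Assume $\theta\ne0$, so that there are at least two Hodge bundles. Since $C$ is irreducible, the $(-1)$-eigenlines of the generic inertia groups all lie in the same $\cE^j$. As $V$ is self-dual, we may replace the variation by its dual, and assume that this is not the top Hodge bundle $\cE^{\mathrm{top}}$. All stabilizers are generated by generic inertia groups, so they act trivially on the fibers of $\cE^{\mathrm{top}}$. Hence $\cE^{\mathrm{top}}=\rho^*\cF$ for a vector bundle $\cF$ on $X$.

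The curvature $-\theta^*\wedge\theta$ of $\cE^{\mathrm{top}}$ is Nakano semipositive, and it is nonzero by irreducibility. So $\deg\cF>0$. Nakano's vanishing theorem gives $H^i(S,\omega_S\otimes\rho^*\cF(j))=0$ for $i,j>0$. Since $\omega_X$ is a summand of $\rho_*\omega_S$, the bundles $\cF(-1)$ and $\cF(-2)$ have no higher cohomology. Therefore
\[
h^0(\cF(-1))\ge\chi(\cF(-1))-\chi(\cF(-2))=\deg\cF>0.
\]
Now $\cE^{\mathrm{top}}$ is a holomorphic subbundle of the flat bundle $V\otimes\cO_S$. Since $\rho$ is finite, $\M$ is the $G$-invariant part of the $\D$-module direct image of $V\otimes\cO_S$. So a nonzero section of $\cF(-1)$ gives a nonzero section of $\M(-1)$ which is holomorphic in $\sqrt y$. This contradicts (a). Hence $\theta=0$, and $V$ is unitary.
\end{proof}

\begin{remark}
For $(d,\delta,\kappa)=(6,0,6)$, the bound is $1$ and $N(-2)$ has degree zero. So the condition is $\omega_\Lambda\simeq\cO(1)$. As $\omega_\Lambda\simeq\cO(3)(-2R)$, this says that a conic passes through the six cusps.
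\end{remark}

\appendix
\section{A residue formula}

Let $v$ be a general section of $\Theta(k)$, for $k\gg0$. By Bertini's theorem and the local generators of $\Theta$, the zeros of $v$ as a twisted vector field are nondegenerate, and $v$ lifts to $\Lambda$ with simple zeros. Trivialize $\cO(k)$ near each zero $x$, and let $a,b$ be the eigenvalues of $v$ on $\mathfrak m_x/\mathfrak m_x^2$. For $z\in\nu^{-1}(x)$, let $c$ be its eigenvalue on $\mathfrak m_z/\mathfrak m_z^2$, and label $a,b$ so that $v$ acts on the fiber $\xi_z$ by $-b$. Then $a=c$ on a smooth branch, and $(a,b)=(2c,3c)$ at a cusp.

For a coherent sheaf $\cF$ with an action of $v$, put
\[
\ch_x(\cF)=\sum_i(-1)^i\tr\bigl(q^v\mid\Tor_i(\cF,\C_x)\bigr),\qquad q^v=\exp(sv).
\]
For a vector bundle $B$ on $\Lambda$ with an action of $v$, the Koszul resolution of $\C_x$ and the residue theorem on $\Lambda$ give, respectively,
\begin{align}
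\ch_x(\nu_*B)&=\sum_{z\in\nu^{-1}(x)}\tr(q^v\mid B_z)\,\frac{(1-q^a)(1-q^b)}{1-q^c},\label{eq:chB}\\
\deg B&=-\sum_z\frac{\tr(v\mid B_z)}c.\label{eq:degB}
\end{align}

\begin{lemma}\label{lem:residue}
Let $\cF$ be a coherent sheaf on $X$ with an action of $v$, locally free outside $C$. Then
\[
\chi(\cF\otimes W)=\sum_x\frac1{ab}\,\frac{d^2}{ds^2}\ch_x(\cF)\Big|_{s=0}.
\]
\end{lemma}

\begin{proof}
By Riemann--Roch, the left side is $2\int_X\ch_2(\cF)$. For $\cF$ locally free, the assertion is the Baum--Bott formula for a bundle with a partial connection along a vector field with nondegenerate zeros:
\[
2\int_X\ch_2(\cF)=\sum_x\frac{\tr(v^2\mid\cF\otimes\C_x)}{ab},
\]
see \cite{BaB} and \cite[Chapter~VI]{Suw}.

Both sides are additive. Up to sheaves of finite length, a torsion free sheaf is locally free, and a sheaf supported on $C$ is an iterated extension of sheaves $\nu_*B$. These reductions respect the action of $v$. For $\cF=\C_x$, both sides equal $2$. For $\cF=\nu_*B$, with $B$ of rank $r$, formula \eqref{eq:chB} turns the right side into
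\[
-\sum_z\frac{2\tr(v\mid B_z)+r(a+b-c)}c.
\]
The field $v$ acts on the fiber $\xi(R)_z$ by $c-a-b$. So, by \eqref{eq:degB}, this sum equals $2\deg B-r(e+\kappa)$, which is $\chi(B\otimes W)$.
\end{proof}

\end{document}
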